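\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bM}{\mathbf M}
\newcommand{\DA}{\mathrm A}
\newcommand{\DC}{\mathrm C}
\newcommand{\DD}{\mathrm D}
\newcommand{\DE}{\mathrm E}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Universality of the inversion of matrices]{The inversion of matrices as a universal birational transformation}
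\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inversions of general, symmetric and skew-symmetric matrices are realized by equalized $\C^*$-actions on Grassmannians, Lagrangian Grassmannians and spinor varieties. We prove that each of these three series is universal. Every birational map between smooth complex projective varieties is a restriction of the inversion map, and has a smooth equalized geometric realization which is a $\C^*$-invariant subvariety of a member of the series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An action of $\C^*$ on a projective variety $X$ determines a birational map $\psi$ between its two extremal geometric quotients, and $X$ is then called a \emph{geometric realization} of $\psi$. The notion is due to Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW2}, and goes back to the birational cobordisms of W{\l}odarczyk \cite{W1}. The most useful realizations are smooth and \emph{equalized}, that is, without nontrivial finite isotropy groups, because then all the geometric quotients are smooth. Such realizations were constructed in \cite{ORSW2} for bispecial transformations. Realizations that need not be smooth or equalized were constructed in the setting of Mori dream spaces in \cite{BRSU,BOS}.

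The basic example, observed by Thaddeus \cite{Th}, is the Grassmannian $\DA_{2n-1}(n)$ of $n$-dimensional subspaces of $\C^{2n}$, which realizes the inversion of $n\times n$ matrices. The first main theorem of \cite{ORSW} adds that the Lagrangian Grassmannian $\DC_n(n)$ and the spinor variety $\DD_n(n)$, $n$ even, realize the inversion of symmetric and skew-symmetric matrices; see \cite{FS} for the other homogeneous varieties of Picard number one. The second one realizes the special transformations classified by Fu and Hwang by smooth invariant subvarieties of homogeneous varieties. In \cite[Problem~2]{ORSW} the authors ask which Cremona transformations are restrictions of the inversion map, and when their realizations embed equivariantly in $\DA_{2n-1}(n)$. Their stated aim is to understand how close the inversion is to being universal.

We show here that the invariant subvarieties of each of the three series realize all birational maps between smooth projective varieties.

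\begin{thmA}
Let $\psi:Y_-\dashrightarrow Y_+$ be a birational map between smooth complex projective varieties of positive dimension. Then for some $n$ there is a smooth closed $\C^*$-invariant subvariety
$$X\subset \DA_{2n-1}(n)$$
on which the action is equalized, whose sink and source are divisors isomorphic to $Y_-$ and $Y_+$, and whose associated birational map is $\psi$. The same holds with $\DC_n(n)$, or with $\DD_n(n)$ and $n$ even, in place of $\DA_{2n-1}(n)$.
\end{thmA}

The embedding is a real constraint on $X$: there are smooth equalized realizations, with divisorial sink and source, that embed equivariantly in none of these varieties (Corollary \ref{cor:E7}). So the realization and its embedding have to be constructed together. We obtain both from a single matrix of rational functions, which also gives the following statement. Here $\PP(M_{n\times n})$ is the space of nonzero matrices up to scalars.

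\begin{thmB}
For $\psi$ as above there are an integer $n$ and closed embeddings $\iota_\pm:Y_\pm\hookrightarrow\PP(M_{n\times n})$ such that
$$\iota_+(\psi(y))=\iota_-(y)^{-1}\qquad\text{for general }y\in Y_-.$$
They can be chosen so that the closure in $\DA_{2n-1}(n)$ of the affine cone over $\iota_-(Y_-)$ is smooth away from the sink and the source of the Grassmannian, and its blowup at these two points is a smooth equalized geometric realization of $\psi$. The same holds for symmetric matrices and $\DC_n(n)$, and for skew-symmetric matrices and $\DD_n(n)$, $n$ even.
\end{thmB}

For a Cremona transformation one may further ask that $\iota_\pm$ be linear. This is possible exactly for the inversions of special Jordan algebras (Proposition \ref{prop:linear}). In particular the two singular points in Theorem B cannot be avoided, already for plane Cremona transformations of degree three.

\medskip
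\noindent{\bf Outline.} Section \ref{sec:prelim} attaches smooth $\C^*$-varieties to a decreasing chain of divisors on birational models of $Y_\pm$; they will be the local charts of $X$. In Section \ref{sec:matrices} we construct matrices of rational functions with prescribed elementary divisors. Section \ref{sec:criterion} gives conditions under which a direct sum of such matrices identifies the charts with a subvariety of the Grassmannian. In Section \ref{sec:chain} we build a chain satisfying these conditions out of a weak factorization of $\psi$, which proves Theorems A and B. Section \ref{sec:linear} deals with linear embeddings.

\section{Preliminaries}\label{sec:prelim}

All varieties are complex and irreducible. For $\C^*$-actions we use the terminology of \cite[Section~2]{ORSW}.

\subsection{Balanced Grassmannians}\label{ssec:grass}

Let $V_\pm=\C^n$, and let $\C^*$ act on $V=V_-\oplus V_+$ by $t(v_-,v_+)=(tv_-,v_+)$. The induced action on $\G_n:=\DA_{2n-1}(n)$ is equalized, with sink $o_-=[V_-]$ and source $o_+=[V_+]$. Taking graphs identifies the open Bia{\l}ynicki-Birula cells of these points with $\Hom(V_-,V_+)$ and $\Hom(V_+,V_-)$, and the two cells are glued by inversion. Direct sum defines equivariant closed embeddings $\G_n\times\G_m\hookrightarrow\G_{n+m}$.

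The map $\Lambda\mapsto\Lambda\oplus\Lambda^\perp$ sends $\G_n$ to subspaces of $(V_-\oplus V_+^\vee)\oplus(V_+\oplus V_-^\vee)$ which are maximal isotropic for both the natural skew-symmetric form and the natural symmetric form on $V\oplus V^\vee$. It gives equivariant closed embeddings of $\G_n$ in $\DC_{2n}(2n)$ and $\DD_{2n}(2n)$, which preserve sink and source and are linear on the two cells. Hence it suffices to prove Theorems A and B for $\G_n$.

\subsection{Models and divisors}

\begin{setup}\label{set:models}
Fix $\psi:Y_-\dashrightarrow Y_+$ as in Theorem A, and use it to identify the two function fields with a field $K$. Choose a common open subset $\Omega$ of $Y_-$ and $Y_+$ such that $Y_\pm\setminus\Omega$ is the support of an effective ample divisor $A_\pm$.
\end{setup}

To find $\Omega$, remove from $Y_-$ an ample divisor $D$ outside of which $\psi$ is an open embedding, and then remove from $Y_+$ an ample divisor containing the complement of the image. The resulting open set is affine, so its complement in $Y_-$ is a divisor containing $D$, and therefore supports an ample divisor.

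A \emph{model} is a smooth projective compactification $Y$ of $\Omega$, and its \emph{boundary} is $Y\setminus\Omega$. By Hironaka's theorem there are sequences of blowups $Y'_\pm\to Y_\pm$, with smooth centers in the boundary, such that the boundaries of $Y'_\pm$ have simple normal crossings. We use weak factorization in the following form.

\begin{theorem}[{\cite[Theorems 0.1.1 and 0.3.1]{AKMW}, \cite[Theorem 0.0.1]{W2}}]\label{thm:wf}
There is a sequence of models from $Y'_-$ to $Y'_+$, all with simple normal crossing boundary, such that of any two consecutive ones, one is the blowup of the other along a smooth irreducible center in the boundary. It contains a model $W$ such that $W$ and all the earlier models dominate $Y'_-$, while $W$ and all the later ones dominate $Y'_+$.
\end{theorem}

All divisors and $\Q$-divisors will be supported on the boundary. They are actual divisors, not classes. We identify them with their pullbacks, and write $N\geq N'$ if $N-N'$ is effective on a model where both are defined. We regard $\cO(N)$ as a subsheaf of $K$, so that $\HH^0(N)\subset K$ is independent of the model, and we denote by $\varphi_N$ a local generator of $\cO(N)$. Thus $\varphi_{N'}/\varphi_N$ is regular when $N\geq N'$.

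\subsection{Chains and their charts}\label{ssec:chains}

\begin{definition}
A \emph{chain} is a sequence $(Y_i,N_i)$, $0\leq i\leq r$, $r\geq1$, of models with integral divisors, called \emph{levels}, such that $Y_0=Y_-$, $Y_r=Y_+$, and each \emph{step} $i=1,\dots,r$ is of one of the following kinds:
\begin{itemize}
\item[(a)] $Y_i=Y_{i-1}$, and $N_{i-1}-N_i$ is a smooth prime divisor $Z$;
\item[(b)] $Y_i$ is the blowup of $Y_{i-1}$ along a smooth center $Z$, and $N_{i-1}-N_i$ is the exceptional divisor;
\item[(c)] $Y_{i-1}$ is the blowup of $Y_i$ along a smooth center $Z$, and $N_{i-1}-N_i$ is the exceptional divisor.
\end{itemize}
We denote by $S_i$ the model containing $Z$. Step $i$ is \emph{between} two levels $T\geq T'$ if $T\geq N_{i-1}$ and $N_i\geq T'$.
\end{definition}

Let $\tau$ be a variable. Write $\pi$ for the maps from $Y_{i-1}$ and $Y_i$ to $S_i$, and define
$$X_i:=\Spec_{S_i}\cO_{S_i}\big[\,\tau\,\pi_*\cO(N_i),\ \tau^{-1}\pi_*\cO(-N_{i-1})\,\big],\qquad 1\leq i\leq r.$$
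Its function field is $K(\tau)$, and the degree in $\tau$ defines a $\C^*$-action on it. This is the standard cobordism attached to a blowup, cf.\ \cite{W1}. We will need four properties.

\subsubsection{}\label{ch:smooth} In cases (a) and (b), let $u_1,\dots,u_c$ be local coordinates defining $Z$, and put $z=(\tau\varphi_{N_{i-1}})^{-1}$. Then $X_i$ is locally the spectrum of
$$\cO_{S_i}[z,x_1,\dots,x_c]/(u_1-zx_1,\dots,u_c-zx_c).$$
Case (c) is symmetric. So $X_i$ is smooth, its fixed points lie over $Z$, and the weights on their tangent spaces belong to $\{-1,0,1\}$.

\subsubsection{}\label{ch:overlap} Let $T_i=\Spec_{Y_i}\bigoplus_{k\in\Z}\tau^k\cO(kN_i)$. The local equations show that the open subset of $X_i$ where some generator of degree $-1$ is nonzero is $T_{i-1}$, and the one where some generator of degree $1$ is nonzero is $T_i$.

\subsubsection{}\label{ch:regular} If $N\leq N_i$ and $f$ is a section of $\cO(N)$ over the preimage of an open subset of $S_i$, then $\tau f$ is regular on $X_i$ over that subset. The same holds for $\tau^{-1}f$ if $N\geq N_{i-1}$ and $f$ is a section of $\cO(-N)$.

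\subsubsection{}\label{ch:val} Let $\nu$ be a valuation of $K(\tau)$ over $\C$, and let $a_i=\nu(\tau\varphi_{N_i})$, the generator being taken at the center of $\nu$ on $Y_i$. If $a_0\leq0\leq a_r$, then $a_{i-1}\leq0\leq a_i$ for some $i$, and $\nu$ has a center on this $X_i$.

\section{Matrices with prescribed elementary divisors}\label{sec:matrices}

Two matrices $M,M'$ over $K$ are \emph{equivalent} at a point $y$ of a model $Y$, written $M\sim M'$, if $M'=gMg'$ with $g,g'$ invertible over $\cO_{Y,y}$. A possibly rectangular matrix has \emph{type} $(D_1,\dots,D_k)$ on $Y$ if, at every point of $Y$, it is equivalent to $\varphi_{D_1}\oplus\dots\oplus\varphi_{D_k}$ padded with zeros. The $D_j$ are the \emph{members} of the type.

The constructions below rest on Schur complements, in the form
\begin{equation}\label{eq:schur}
\begin{pmatrix}\xi&0\\ \alpha I&\beta I\end{pmatrix}\sim\ \alpha I\oplus\frac{\beta}{\alpha}\,\xi
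\qquad\text{if $\xi/\alpha$ and $\beta/\alpha$ are regular.}
\end{equation}
Here $\xi$ is a matrix and $\alpha,\beta\in K$. The reflection in the next proof was suggested by Zadeh's networks for the minimum cost flow problem \cite{Za}.

\begin{lemma}\label{lem:cover}
Let $Y$ be a model.
\begin{enumerate}
\item Let $G\geq0$ be globally generated, and let $s$ be a basis of $\HH^0(G)$, written as a row. Then
$$M_G:=\begin{pmatrix}s&1\\ I&0\end{pmatrix},\qquad\text{with inverse}\quad\begin{pmatrix}0&I\\1&-s\end{pmatrix},$$
has type $(G,-G,0,\dots,0)$.
\item Let $G\geq F\geq 2F-G\geq N\geq0$, and assume that $G$, $F$ and $N+2(G-F)$ are globally generated. Then there is an invertible matrix whose type contains $N$ and $-N$, and has all its members in
$\{0,\pm N,\pm(2F-G),\pm F,\pm G\}$.
\end{enumerate}
\end{lemma}

Note that $N$ itself is not assumed to be nef in (2).

\begin{proof}
Suppose that $M$ has a type with effective members $D_j$. Its \emph{reflection} $\left(\begin{smallmatrix}M&I\\I&0\end{smallmatrix}\right)$ is square and invertible, and its equivalence class depends only on that of $M$. Since
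$\left(\begin{smallmatrix}\varphi_D&1\\1&0\end{smallmatrix}\right)\sim\varphi_D\oplus\varphi_{-D}$ for $D\geq0$, the type of the reflection consists of the $\pm D_j$ and possibly zeros. Applied to the row $s$, which has type $(G)$, this gives (1).

For (2), let $s$ be a column of sections generating $\cO(G)$, and $t$ a row of sections generating $\cO(F)$. If $M$ has a type with members $D_j\leq G$, put
$$M^\dagger=\begin{pmatrix}M&0\\ I\otimes s&I\otimes I\otimes t\end{pmatrix}.$$
The first tensor factor is indexed by the columns of $M$, and the second by the entries of $s$. Locally we may assume that $M$ is diagonal, $s=(\varphi_G,0,\dots,0)^T$ and $t=(\varphi_F,0,\dots,0)$. By \eqref{eq:schur}, the type of $M^\dagger$ consists of the divisors $D_j-(G-F)$ and copies of $G$ and $F$.

Start from a row of type $(N+2(G-F))$, noting that $N+2(G-F)\leq G$, and apply $\dagger$ twice. The resulting type contains $N$, and its other members are among $G$, $F$, $2F-G$. Its reflection is the required matrix.
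\end{proof}

The types just obtained are symmetric about $0$. In order to translate them we use the generalized Clifford matrices that appear in the construction of Ulrich modules on hypersurfaces \cite{BH}.

\begin{lemma}\label{lem:ulrich}
Let $R\geq0$ be a globally generated divisor on a model $B$, and let $P=aR$, with $a\geq1$ an integer. There is an invertible matrix $\Gamma$ whose type on $B$ consists of copies of $R$ and at least one copy of $-P$.
\end{lemma}

\begin{proof}
Put $k=a+1$. Choose sections $\ell_1,\dots,\ell_\mu$ generating $\cO(R)$ with $\sum\ell_j^k=1$. For instance, take $1\in\HH^0(R)$, and add the pair $f,\omega f$, where $\omega^k=-1$, for each $f$ in a basis.

Let $\zeta$ be a primitive $k$-th root of unity. Tensor products of clock and shift matrices give constant matrices $\Gamma_1,\dots,\Gamma_\mu$, of some size $m$, with $\Gamma_j^k=I$ and $\Gamma_j\Gamma_l=\zeta\Gamma_l\Gamma_j$ for $j<l$. By the $q$-binomial theorem, $\Gamma(x)=\sum x_j\Gamma_j$ satisfies $\Gamma(x)^k=\Phi(x)I$, where $\Phi=\sum x_j^k$.

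On $\C^\mu\setminus\{0\}$ the hypersurface $\Phi=0$ is smooth. The cokernel of $\Gamma(x)$ is killed by $\Phi$ and has projective dimension one, so it is locally free on this hypersurface. Taking determinants shows that its rank is $m/k$. Thus $\Gamma(x)$ is locally equivalent to a diagonal matrix with $m/k$ entries $\Phi$ and all other entries $1$.

Pull this back by the locally defined morphism $x_j=\ell_j/\varphi_R$, under which $\Phi$ becomes $\varphi_R^{-k}$. It follows that $\Gamma=\sum\ell_j\Gamma_j$ has the stated type.
\end{proof}

Let $\widehat\Gamma$ be the operator of left multiplication by $\Gamma$ on $m\times m$ matrices, and let $u$ be the identity matrix, viewed as a vector in that space.

\begin{lemma}\label{lem:shift}
Let $B,R,P$ be as in Lemma \ref{lem:ulrich}. Let $Q\geq0$ be globally generated on $B$, let $s$ be a basis of $\HH^0(Q)$ written as a column, and put $C=P+Q$. Let $M$ be an invertible matrix such that the entries of $M^{-1}$ belong to $\HH^0(Q)$, and define
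$$M^\sharp:=\begin{pmatrix}M^{-1}&0\\ s\otimes u\otimes I& I\otimes\widehat\Gamma\otimes I\end{pmatrix}^{-1}.$$
Then $M^\sharp\sim\varphi_CM\oplus D$ at every point of $B$, where $D$ is diagonal with entries among $\varphi_P,\varphi_{-R},\varphi_{-Q}$.
\end{lemma}

The matrix $M$ need not have a type on $B$. In our applications it will have one only on a higher model.

\begin{proof}
Locally $\Gamma=g\Delta g'$, with $\Delta$ diagonal and $\Delta_{11}=\varphi_{-P}$. Change coordinates by $x\mapsto g'xg$ on the source of $\widehat\Gamma$ and by $x\mapsto g^{-1}xg$ on its target. This fixes $u$ and turns $\widehat\Gamma$ into left multiplication by $\Delta$.

Subtracting the row indexed by $(1,1)$ from the rows indexed by $(j,j)$, $j>1$, turns $u$ into the first basis vector. Since every $\Delta_{jj}$ divides $\Delta_{11}$, column operations restore the diagonal form. We may also assume $s=(\varphi_Q,0,\dots,0)^T$. Hence
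\begin{equation}\label{eq:shift}
(M^\sharp)^{-1}\sim\begin{pmatrix}M^{-1}&0\\ \varphi_QI&\varphi_{-P}I\end{pmatrix}\oplus D',\qquad
I\otimes\widehat\Gamma\otimes I\sim\varphi_{-P}I\oplus D',
\end{equation}
with $D'$ diagonal with entries $\varphi_R$ and $\varphi_{-P}$. Both $M^{-1}/\varphi_Q$ and $\varphi_{-P}/\varphi_Q$ are regular on $B$, so \eqref{eq:schur} applies.
\end{proof}

\section{An embedding criterion}\label{sec:criterion}

Throughout this section we fix a chain. The \emph{graph} of a square matrix $M$ over $K$ will mean the $K(\tau)$-point of the balanced Grassmannian given by the graph of $\tau M$. Reversing the chain and replacing $N_i,\tau,M$ by $-N_i,\tau^{-1},M^{-1}$ is a symmetry of the whole situation.

\subsection{Blocks}

\begin{definition}\label{def:block}
A \emph{block} consists of a model $Y$, divisors $C$ and $G\geq0$ on $Y$, and an invertible matrix $M$ having a type on $Y$, such that:
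\begin{itemize}
\item $C\pm G$ are levels;
\item every member $N$ of the type satisfies $-G\leq N\leq G$, and $C+N$ is a level;
\item $S_i$ dominates $Y$ for every step $i$ between $C+G$ and $C-G$.
\end{itemize}
These steps form the \emph{window} of the block, and $C$ is its \emph{center}. The block \emph{covers} the level $(Y_i,N_i)$ if $Y=Y_i$ and $N_i-C$ is a member of the type. It is \emph{simple} if $G$ is very ample and $M=M_G$.
\end{definition}

The entries of $M$ and of $M^{-1}$ then belong to $\HH^0(G)$.

\begin{definition}\label{def:support}
A \emph{positive support} of a block consists of a model $B$ dominated by $Y$, called the \emph{carrier}, and divisors $P,Q,R$ on $B$ as in Lemma \ref{lem:shift}, such that:
\begin{itemize}
\item $C=P+Q$, $Q\geq G$ and $Q\geq R$;
\item $P$, $-R$ and $-Q$ are levels;
\item $S_i$ dominates $B$ for every step between $C+G$ and $-Q$.
\end{itemize}
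These steps form the \emph{range} of the block, and $M^\sharp$ is given by Lemma \ref{lem:shift}. A \emph{negative support} is defined by symmetry: $C=-P-Q$, the divisors $-P,R,Q$ are levels, the range runs from $Q$ to $C-G$, and $M^\sharp$ is the inverse of the matrix that Lemma \ref{lem:shift} attaches to $M^{-1}$.

A block is \emph{supported} if it comes with a support, or if $C=0$; in the latter case we set $M^\sharp=M$. A \emph{probe} on $B$ is a block with carrier $B$ such that $Y=B$, $M=(1)$, $G=0$, and $Q$ is very ample with support equal to the boundary.
\end{definition}

\begin{lemma}\label{lem:morphism}
For a supported block, the graph of $M^\sharp$ extends to a morphism on every $X_i$. The entries of $M^\sharp$ belong to $\HH^0(N_0)$, and those of its inverse to $\HH^0(-N_r)$.
\end{lemma}

\begin{proof}
Suppose that the support is positive. By Lemma \ref{lem:shift}, the entries of $M^\sharp$ belong to $\HH^0(C+G)$ and those of its inverse to $\HH^0(Q)$. This gives the second claim. It also shows, by \ref{ch:regular}, that outside the range either $\tau M^\sharp$ or its inverse is regular on $X_i$.

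In the range, $X_i$ maps to $B$, so we may replace $M^\sharp$ locally by $\varphi_CM\oplus D$ and treat the summands separately. For a level $N$ defined on $S_i$, either $\tau\varphi_N$ or its inverse is regular, by \ref{ch:regular}. This takes care of $D$. It also takes care of $\varphi_CM$ in the window, where $X_i$ maps to $Y$ and $M$ can be diagonalized. Outside the window, $\tau\varphi_CM$ or its inverse is regular. The last two arguments also settle the case $C=0$.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Theorems A and B hold for $\psi$ if there are a chain and a finite family of supported blocks with the following properties.
\begin{itemize}
\item[(B1)] Every level is covered by a block.
\item[(B2)] Every step $i$ lies in the window of a simple block on $S_i$.
\item[(B3)] For every step of kind {\rm (b)} there is a simple block on $Y_i$ with $C+G=N_i$ such that $\HH^0(G)$ generates $\pi_*\cO(G)$ on $S_i$. For every step of kind {\rm (c)} the same holds with a simple block on $Y_{i-1}$ with $C-G=N_{i-1}$.
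\item[(B4)] Consider the blocks chosen in {\rm (B1)} for the levels $i-1$ and $i$, and in {\rm (B2)} and {\rm (B3)} for step $i$. If one of them has carrier $B$, then step $i$ lies in the range of a probe on $B$.
\item[(B5)] There are a positive probe on $Y_-$ with center $N_0$ and a negative probe on $Y_+$ with center $N_r$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\bM$ be the direct sum of all the matrices $M^\sharp$, and let $n$ be its size. Let $\overline X\subset\G_n$ be the closure of the graph of $\bM$. Lemma \ref{lem:morphism} gives equivariant morphisms $f_i:X_i\to\overline X$.

\medskip\noindent{\em Step 1: the two open cells.}
The entries of $\bM$ belong to $\HH^0(N_0)$. For the positive probe in (B5) we have $N_0=P+Q$, and the first column of $M^\sharp$ is
\begin{equation}\label{eq:column}
\big(1,\ -s\otimes\widehat\Gamma^{-1}u\big).
\end{equation}
The entries of $\widehat\Gamma^{-1}u$ are those of $\Gamma^{-1}$, and they generate $\cO(P)$. Since $Q$ is very ample, the column \eqref{eq:column} generates $\cO(N_0)$ and embeds $Y_-$. Therefore $\iota_-=[\bM]$ is a closed embedding of $Y_-$. By symmetry $\iota_+=[\bM^{-1}]$ is a closed embedding of $Y_+$, and the formula in Theorem B holds.

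The intersections of $\overline X$ with the two open cells are the affine cones over $\iota_\pm(Y_\pm)$. In particular the function field of $\overline X$ is $K(\tau)$.

\medskip\noindent{\em Step 2: every fixed point $q\in\overline X\setminus\{o_\pm\}$ is the image of a fixed point $p$ of some $X_i$.}
Take a valuation with center $q$, and use the notation of \ref{ch:val}. If $a_0>0$, then all entries of $\tau\bM$ have positive value, and the center is $o_-$. So $a_0\leq0$, and likewise $a_r\geq0$. Hence $q=f_i(p')$ for some $i$ and some $p'\in X_i$.

Take $i$ minimal. Then $p'\notin T_{i-1}$. For $i>1$ this follows from \ref{ch:overlap}. For $i=1$ it holds because $T_0$ maps to the punctured cone, which has no fixed points. So all generators of degree $-1$ vanish at $p'$, and the orbit of $p'$ has a limit point $p\in X_i$. This point is fixed and maps to $q$.

\medskip
Put $\cO_p=\cO_{X_i,p}$ and $\cO'=\cO_{\overline X,q}\subset\cO_p$; the inclusion is local. In Steps 3--5 we prove that $\cO'=\cO_p$. For a model $Y$ dominated by $S_i$, write $\cO_{Y,p}$ for its local ring at the image of $p$.

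Call a square matrix $M$ \emph{integral} if its graph extends to an $\cO'$-point of the Grassmannian. Direct summands of an integral matrix are integral, so every $M^\sharp$ is integral. If $M$ is integral, then the following hold because $\cO'\subset\cO_p$ is local:
\begin{itemize}
\item[(I1)] if $\tau M$, or its inverse, has entries in $\cO_p$, then these entries lie in $\cO'$;
\item[(I2)] the $\cO_p$-module generated by the Pl\"ucker coordinates of the graph is free of rank one, and if one of them generates it, then the ratios of the others to this one lie in $\cO'$.
\end{itemize}

\noindent{\em Step 3: if step $i$ is in the range of a probe on $B$, then $\cO_{B,p}\subset\cO'$.}
We may assume that the probe is positive. Its matrix $M^\sharp$ is the inverse of
$$\Theta=\begin{pmatrix}1&0\\ s\otimes u&I\otimes\widehat\Gamma\end{pmatrix}.$$
For a matrix $\Xi$, let $J(\Xi)$ be the $\cO_p$-module generated by $1$ and all minors of $\tau^{-1}\Xi$. It is invariant under equivalence and multiplicative on direct sums. The generators of $J(\Theta)$ are the Pl\"ucker coordinates of the graph of $M^\sharp$.

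The functions $\tau\varphi_{-Q}$ and $\tau^{-1}\varphi_{-C}$ are regular and of nonzero degree, so they vanish at the fixed point $p$. The functions $\varphi_{-Q}$ and $\varphi_{-C}$ also vanish there, since $p$ lies over the boundary. By \eqref{eq:shift} and \eqref{eq:schur} we get $J(\Theta)=\tau^{-1}\varphi_QJ(D')$, and
$$(1,\tau^{-1})\,J(I\otimes\widehat\Gamma)=(\tau\varphi_{-Q},\ \varphi_{-Q},\ \varphi_{-C},\ \tau^{-1}\varphi_{-C})\,J(\Theta)\subset\mathfrak m_pJ(\Theta).$$
The left side contains $1$ and every minor that omits the first column or uses the first row. So $J(\Theta)$ is generated by a minor that uses the first column and omits the first row.

Since this minor is nonzero, it uses equally many rows and columns from each copy of $\widehat\Gamma$, except for one copy $j_0$, from which it uses one more row. It is thus $s_{j_0}$ times an expression not involving $s$. Exchanging the copies $j_0$ and $j$ gives another minor, and the ratio of the two is $\pm s_j/s_{j_0}$. By (I2) all these ratios lie in $\cO'$. As $Q$ is very ample, the claim follows.

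By (B4) and Lemma \ref{lem:shift}, it follows that $\varphi_CM$ is integral for each of the blocks listed in (B4).

\medskip\noindent{\em Step 4: $\cO_{S_i,p}\subset\cO'$.}
Use the simple block of (B2). Put $\sigma=\tau\varphi_C$, and number $s=(s_1,\dots,s_m)$ so that $s_1$ generates $\cO(G)$ at the image of $p$. Up to sign, the nonzero Pl\"ucker coordinates of the graph of $\varphi_CM_G$ are
$$\sigma^k\quad(0\leq k\leq m+1),\qquad\sigma^ks_j\quad(1\leq k,j\leq m).$$
The function $1/s_1$ is regular at $p$, and so are $(\sigma s_1)^{-1}$ and $\sigma/s_1$, because the step lies in the window. Hence every coordinate is an $\cO_p$-multiple of some $\sigma^ks_1$ with $1\leq k\leq m$, and one of the latter is a generator. By (I2), $s_j/s_1\in\cO'$ for all $j$. The claim follows because $G$ is very ample.

\medskip\noindent{\em Step 5: $\cO'=\cO_p$.}
By symmetry it suffices to show that $\cO'$ contains the generators of degree $1$. If $Y_i=S_i$, take the block covering level $i$. By Step 4 the matrix $\varphi_CM$ can be diagonalized over $\cO'$, so its summand $\varphi_{N_i}$ is integral, and $\tau\varphi_{N_i}\in\cO'$ by (I1). Otherwise the step is of kind (b). For the block of (B3), the matrix $\tau\varphi_CM_G$ is regular at $p$, and its entries generate $\tau\pi_*\cO(N_i)$. They lie in $\cO'$ by (I1).

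\medskip\noindent{\em Step 6: Theorem B.}
By Step 1, the set of singular points of $\overline X$ other than $o_\pm$ is closed and invariant. By Steps 2--5 and \ref{ch:smooth} it contains no fixed point, so it is empty.

Let $X$ be the blowup of $\overline X$ at $o_\pm$. It replaces the two cones by line bundles $X_\pm$ over $Y_\pm$, on whose fibers $\C^*$ acts with weight $\pm1$. At all other fixed points the weights are in $\{-1,0,1\}$, by \ref{ch:smooth}. So $X$ is smooth, projective and equalized, with sink and source the zero sections $Y_\pm$. The general orbit joins $y$ to $\psi(y)$.

\medskip\noindent{\em Step 7: Theorem A.}
Take the matrix $\Theta$ of the positive probe in (B5), and let $\Theta_0$ be obtained by replacing its corner entry $1$ by $0$. The reduction in Lemma \ref{lem:shift} shows that $\Theta_0$ has a type on $Y_-$ with members among $Q,R,-P$. Consider the graph of $\tau^{-1}\Theta_0:V_+\to V_-$.

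As in Lemma \ref{lem:morphism}, it is a morphism on every $X_i$: one diagonalizes in the range of the probe, and beyond the range $\tau^{-1}\Theta_0$ is regular. The same two arguments apply to $X_-$ and $X_+$, respectively. The map is therefore regular at all fixed points of $X$, hence on all of $X$.

At a point of the zero section $Y_-$, the resulting subspace meets $V_+$ in the fiber of the line subbundle $\ker\Theta_0$, which is generically spanned by \eqref{eq:column}. So this morphism embeds $Y_-$. By symmetry there is a second one that embeds $Y_+$.

The morphism $X\to\overline X$ is an isomorphism away from $Y_\pm$. It contracts $Y_\pm$ to two distinct points, and along $Y_\pm$ the kernel of its differential is exactly the tangent bundle of $Y_\pm$. Together, the three morphisms give an equivariant closed embedding of $X$ in a product of balanced Grassmannians, and so in a single one.
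\end{proof}

\section{Construction of the chain}\label{sec:chain}

We now construct a chain as in Proposition \ref{prop:criterion}. The difficulty is that a block covering one level requires several others, which must be covered in their turn. We will draw a decreasing polygonal path of $\Q$-divisors with enough symmetries for this process to close up, and then approximate a large multiple of the path by a staircase.

\subsection{Polarized models}

A $\Q$-divisor on a model is \emph{positive} if it is ample and all its boundary coefficients are positive. Every model dominating $Y_-$ or $Y_+$ has one: subtract from $A_\pm$ a small multiple of a relatively anti-ample exceptional divisor.

\begin{definition}\label{def:descent}
A \emph{descent} is a sequence $(Y^k,H^k)$, $0\leq k\leq m$, of models with positive divisors, such that $2H^m-H^k$ is ample on $Y^m$ for all $k$, and one of the following holds:
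\begin{itemize}
\item $m=0$ (the descent is \emph{trivial});
\item $m=1$, $Y^1=Y^0$ and $H^0\geq H^1$;
\item each $Y^k$, $k\geq1$, is the blowup of $Y^{k-1}$ along a smooth center $Z_k$, with exceptional divisor $E_k$, and
$$H^{k-1}=\varepsilon_kL_k,\qquad H^k=\varepsilon_k(L_k-E_k).$$
Here $\varepsilon_k\in\Q_{>0}$, the divisors $L_k$ and $L_k-E_k$ are very ample on $Y^{k-1}$ and $Y^k$ respectively, and $\cI_{Z_k}(L_k)$ is globally generated.
\end{itemize}
We call $(Y^0,H^0)$ its \emph{large end} and $(Y^m,H^m)$ its \emph{small end}.
\end{definition}

\begin{lemma}\label{lem:pairs}
There is a finite sequence of models with positive divisors, starting with $(Y_-,A_-)$ and ending with $(Y_+,A_+)$, in which any two consecutive terms are the ends of a descent, in some order. Its inner terms have simple normal crossing boundary. One of them is $(W,H)$, the earlier terms dominate $Y_-$, and the later ones dominate $Y_+$.
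\end{lemma}

\begin{proof}
Given a positive $H^0$ and a sequence of blowups with smooth centers in the boundary, we obtain a descent by choosing $1/\varepsilon_1,1/\varepsilon_2,\dots$ successively large and divisible. Indeed, $2H^l-H^k=(2H^{l-1}-H^k)-2\varepsilon_lE_l$ is ample for $k<l$ and small $\varepsilon_l$, by induction on $l$. Apply this to $Y'_\pm\to Y_\pm$, starting from $A_\pm$, and to each single blowup in Theorem \ref{thm:wf}.

It remains to connect two positive divisors $H',H''$ on one model. For large $b$, consecutive terms of the sequence $H'+\frac lbH''$, $0\leq l\leq b$, are the ends of a descent. This connects $H'$ to $H'+H''$, and the same applies to $H''$.
\end{proof}

\begin{setup}\label{set:path}
Multiply all the divisors in the descents of Lemma \ref{lem:pairs} by a common small rational number, so that they are all $\leq A_-/8$. Replace $A_+$ by a multiple so that $A_+\geq3A_-$. Choose an integer $L\geq1$ such that
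\begin{equation}\label{eq:L}
H/3-A_+/L\quad\text{is positive on }W.
\end{equation}
Write each inner term of the sequence twice, and repeat $(W,H)$ further, joining repeated terms by trivial descents. We obtain pairs $(W_j,H_j)$, $0\leq j\leq d+1$, and indices $g\geq1$ and $h=g+L+1\leq d-2$, such that:
\begin{itemize}
\item $W_0=Y_-$ and $W_{d+1}=Y_+$, and $H_0$, $H_{d+1}$ are rational multiples of $A_-$, $A_+$;
\item $(W_j,H_j)=(W,H)$ for $g\leq j\leq h+2$;
\item each inner pair is an end of at most one nontrivial descent.
\end{itemize}
\end{setup}

\subsection{The path}

For $0\leq j\leq d$ define $e_j$ and $q_j$ by Table \ref{tab:path}. For $j\geq1$ put
$$c_j=\tfrac12(e_{j-1}+e_j),\qquad w_j=\tfrac12(e_{j-1}-e_j).$$
The divisor $w_j$ is a positive multiple of $A_-$ or $A_+$, defined on $W_j$, except when $g<j<h$.

\begin{table}[ht]
\caption{The divisors defining the path.}\label{tab:path}
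\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
$j$&$e_j$&$w_j$&$q_j$\\\hline\hline
$j\leq g$&$(h-j)A_-$&$\frac12A_-$&$\frac14A_-$\\\hline
$g<j<h$&$(h-j)A_-+\frac{j-g}{L}A_+$&$\frac12A_--\frac1{2L}A_+$&$\frac14A_-+\frac1{2L}A_+$\\\hline
$h$&$A_+$&$\frac12A_-$&$\frac14A_+$\\\hline
$h+1$&$-A_+$&$A_+$&$\frac14A_+$\\\hline
$j>h+1$&$(h-j)A_+$&$\frac12A_+$&$\frac14A_+$\\\hline
\end{tabular}
\end{table}

The centers of our blocks will be the $e_j$, the $c_j$, and the centers of three probes. We have $c_{h+1}=0$. For the other centers, Table \ref{tab:support} lists the data of the supports that we will use. In each row $C=\pm(P+Q)$, with the negative sign exactly when the carrier is $Y_+$.

\begin{table}[ht]
\caption{Supports. The last three rows are the probes.}\label{tab:support}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
center $C$&$P$&$Q$&carrier\\\hline\hline
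$e_j$, $j\leq h$&$e_j-q_j$&$q_j$&$Y_-$ if $j\leq g$, else $W$\\\hline
$c_j$, $j\leq h$&$e_j-q_j$&$q_j+w_j$&$Y_-$ if $j\leq g$, else $W$\\\hline
$e_j$, $j>h$&$-e_j-\frac14A_+$&$\frac14A_+$&$Y_+$\\\hline
$c_{j+1}$, $j>h$&$-e_j-\frac14A_+$&$\frac34A_+$&$Y_+$\\\hline\hline
$e_0+H_0$&$c_1$&$\frac12A_-+H_0$&$Y_-$\\\hline
$e_g+H$&$e_g-q_g$&$\frac14A_-+H$&$W$\\\hline
$e_d-H_{d+1}$&$-c_d$&$\frac12A_++H_{d+1}$&$Y_+$\\\hline
\end{tabular}
\end{table}

Every $P$ and $Q$ is semiample on its carrier and has positive boundary coefficients. By Setup \ref{set:path} the values of $Q$ are totally ordered:
\begin{multline}\label{eq:order}
\tfrac14A_-\ \leq\ \tfrac14A_-+\tfrac1{2L}A_+\ \leq\ \tfrac14A_-+H\ \leq\ \tfrac12A_-+H_0\ \leq\ \tfrac34A_-\\
\leq\ \tfrac14A_+\ \leq\ \tfrac14A_++\tfrac12A_-\ \leq\ \tfrac12A_++H_{d+1}\ \leq\ \tfrac34A_+.
\end{multline}
For each $P$ put $R=P/a$. We choose the integers $a$ successively so large that the divisors $R$ are totally ordered and all $\leq A_-/4$.

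The path is the concatenation of junction $0$, bridge $1$, junction $1$, \dots, bridge $d$, junction $d$, which we now define.

\emph{Junction $j$} runs from $e_j+H_j$ to $e_j-H_{j+1}$. Let $(Y^k,H^k)_{0\leq k\leq m}$ be the descent joining the pairs $j$ and $j+1$. If pair $j$ is its large end, the vertices of the junction are
$$e_j+H^0,\ \dots,\ e_j+H^m,\ e_j,\ e_j-H^m.$$
Otherwise they are
$$e_j+H^m,\ e_j,\ e_j-H^m,\ \dots,\ e_j-H^0.$$
The two segments adjacent to $e_j$ are \emph{inner}, and are assigned the model $Y^m$. The others are \emph{outer}; the one involving $H^{k-1}$ and $H^k$ is assigned the model $Y^k$.

\emph{Bridge $j$} runs from $e_{j-1}-H_j$ to $e_j+H_j$, is assigned the model $W_j$, and is symmetric about $c_j$. The vertices of its first half are $c_j+N$, where $N$ takes the values
\begin{equation}\label{eq:bridge}
w_j-H_j,\quad\big[\,w_j-H^{m-1},\ \dots,\ w_j-H^0,\,\big]\quad w_j-q_{j-1},\quad 0.
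\end{equation}
The bracketed vertices are present if pair $j$ is the small end of a nontrivial descent $(Y^k,H^k)$. In the central bridge $j=h+1$ we have $w_j-q_{j-1}=\frac34A_+$, and between this vertex and $0$ we insert all the divisors $Q$ and $R$, in decreasing order.

The path is decreasing, since $H^k\leq A_-/8\leq q_{j-1}\leq w_j$. Segments of length zero are omitted. For a row of Table \ref{tab:support} with positive sign, $C,P,-R,-Q$ are vertices of the path; for a row with negative sign, $C,-P,R,Q$ are. Moreover, the mirror image about $e_j$ of an outer segment of junction $j$ is a segment of the adjacent bridge on the side of the small end. In particular $e_j\pm H_j$ and $e_j\pm H_{j+1}$ are all vertices.

\subsection{The staircase}

Multiply the path, and all the divisors defining it, by a sufficiently large and divisible integer $\lambda$. We keep the same notation for the multiplied divisors.

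An outer segment belonging to a blowup has direction $E_k$. We traverse it by subtracting $E_k$ repeatedly on $Y^k$. The endpoint $e_j\pm H^{k-1}$ is given the model $Y^{k-1}$, so that the step adjacent to it is of kind (b) or (c). The remaining steps are of kind (a).

Any other segment lives on a model with simple normal crossing boundary. The difference of its endpoints is $2t\Delta$, where $t$ is an integer and $\Delta$ is a primitive effective integral divisor, independent of $\lambda$. For each model and each such $\Delta$, fix an ordering of the prime components of $\Delta$, listed with multiplicities. Subtract them one at a time in this order, then in the reverse order, and repeat $t$ times. All these steps are of kind (a).

The result is a chain, with the following properties.
\begin{itemize}
\item[(S1)] Every integral point of a segment is a level. The levels belonging to a segment lie at a distance from it which is bounded independently of $\lambda$.
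\item[(S2)] The levels of bridge $j$ are symmetric about $c_j$. If $e_j+N$ is a level of junction $j$, then $e_j-N$ is a level of the chain.
\end{itemize}
For (S2), note that the sequence of prime divisors subtracted along a segment is a palindrome, depending only on the model and on the difference of the endpoints. So mirror segments on the same model have mirror levels. For an outer segment belonging to a blowup the levels lie on the segment itself, and we use (S1).

On a model $Y$, the divisor $K_Y+(\dim Y+2)A+D$ is very ample whenever $A$ is very ample and $D$ is nef \cite[Example~1.8.23]{La}. Together with (S1) and the convexity of the ample cone, this gives:
\begin{itemize}
\item[(S3)] Suppose that a segment, after a translation which also scales with $\lambda$, has ample endpoints. Then for large $\lambda$ all its translated levels are very ample.
\end{itemize}
We will use (S3), and its version with signs reversed, finitely many times.

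\begin{proof}[Proof of Theorems A and B]
We list the blocks, and then check the hypotheses of Proposition \ref{prop:criterion}.

\medskip\noindent{\em Bridges.} For bridge $j$ we use the model $W_j$, the center $c_j$, and
$$G=w_j+H_j,\qquad F=\begin{cases}w_j+H/3&\text{if }g<j<h,\\ w_j&\text{otherwise.}\end{cases}$$
Then $G$ is very ample and $F$ is globally generated; for $g<j<h$ this follows from \eqref{eq:L}. The divisors $c_j\pm G$, $c_j\pm F$ and $c_j\pm(2F-G)$ are levels. Indeed, for $g<j<h$ they are integral points of the two adjacent junctions, whose descents are trivial, and otherwise they are vertices.

We claim that $N+2(G-F)$ is ample for every vertex $c_j+N$ of the first half of the bridge. The divisor $2(G-F)$ equals $4H/3$ if $g<j<h$, and $2H_j$ otherwise.
\begin{itemize}
\item For $N=w_j-H_j$ the sum is $w_j+H/3$ or $w_j+H_j$, respectively, and is ample.
\item For a bracketed vertex in \eqref{eq:bridge}, $w_j$ is nef and the sum is $w_j+(2H^m-H^k)$, which is ample by Definition \ref{def:descent}.
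\item Every other $N$ is nef, or is of the form $A_-/4-\theta A_+/L$ on $W$ with $0\leq\theta\leq1$. In the latter case we use \eqref{eq:L}.
\end{itemize}
By (S3), $N+2(G-F)$ is very ample for every level $c_j+N$ of the first half. Also $0\leq N\leq w_j-H_j\leq2F-G$. So Lemma \ref{lem:cover}(2) provides a matrix covering the two levels $c_j\pm N$. To these matrices we add $M_G$.

The window of all these blocks runs from $e_{j-1}+H_j$ to $e_j-H_j$. In an adjacent junction where pair $j$ is the small end, it includes only the inner segments, whose model is $W_j$. Where pair $j$ is the large end, it includes the whole junction and the mirror images of its outer segments, and all their models dominate $W_j$. So Definition \ref{def:block} is satisfied.

\medskip\noindent{\em Inner segments.} Use the model $Y^m$ and the center $e_j$. Let $e_j\pm N$ be levels with $0\leq N\leq H^m$. By (S1), $N$ is comparable with $H^m/3$. If $N\geq H^m/3$, then $N$ is very ample by (S3), and we take the simple block $M_N$. If $N\leq H^m/3$, we apply Lemma \ref{lem:cover}(2) with $G=H^m$ and $F=2H^m/3$; here $N+2H^m/3$ is very ample by (S3). The windows lie within the inner segments.

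\medskip\noindent{\em Outer segments.} Let $e_j\pm N$, with $N\geq0$, be a level of an outer segment. Then $N$ is very ample on the model of this level. For a descent on a single model this follows from (S3). For a blowup, $N=tL_k-lE_k$ with $0\leq l\leq t$. This is very ample on $Y^{k-1}$ if $l=0$, and on $Y^k$ if $l>0$, since it equals $(t-l)L_k+l(L_k-E_k)$.

We take the simple block $M_N$ with center $e_j$. The mirror level exists by (S2), and all models in the window dominate the model of the level.

\medskip\noindent{\em Supports.} Add the three probes, and give every block with nonzero center the support in Table \ref{tab:support}. The required levels are vertices of the path, and $R\leq A_-/4\leq Q$. The inequality $Q\geq G$ holds because all the divisors in the descents are $\leq A_-/8$.

The levels $\pm Q$ lie on the central bridge. Every model up to the end of this bridge dominates $Y_-$, and every model from its beginning on dominates $Y_+$. Between $e_g+H$ and the end of the central bridge the model is always $W$. Thus the condition on ranges in Definition \ref{def:support} holds.

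\medskip\noindent{\em Conclusion.} We have covered every level, which is (B1).

A step of a bridge lies in the window of the simple block of that bridge. A step of an inner segment lies in the window of the simple block of the adjacent bridge on the side of the small end. For a step $i$ of an outer segment, use the simple block of the one of its two levels that is farther from $e_j$; its model is $S_i$. This gives (B2).

Condition (B3) holds with $G=tL_k-E_k$, since $\cI_{Z_k}(tL_k)$ is globally generated.

The blocks with carrier $Y_-$ are used only for steps between $N_0$ and $0$, those with carrier $W$ for steps between $e_g+H$ and $0$, and those with carrier $Y_+$ for steps between $0$ and $N_r$. These steps lie in the ranges of the respective probes, which gives (B4).

Finally $N_0=e_0+H_0$ and $N_r=e_d-H_{d+1}$, so (B5) holds. Proposition \ref{prop:criterion} and Section \ref{ssec:grass} complete the proof.
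\end{proof}

\begin{remark}
The proof uses the weak factorization theorem, and gives no useful bound on $n$. Since it depends on the choice of $\Omega$, it does not respect the symmetries of $\psi$, and so it does not address the equivariant question \cite[Problem~1]{ORSW}.
\end{remark}

\section{Linear restrictions of the inversion map}\label{sec:linear}

The variety $\overline X$ of Theorem B is smooth at $o_\pm$ exactly when $\iota_\pm(Y_\pm)$ are linear spaces. We finish by describing this case. The link between linear spaces of matrices with linear inverse and Jordan algebras is known: see \cite{Je,BES} for symmetric matrices and \cite{DV} in general. We recall the short argument.

\begin{proposition}\label{prop:linear}
Let $X\subset\G_n$ be a closed invariant subvariety whose general orbit joins two given distinct smooth points of $X$. Then $X$ is equivariantly isomorphic to the closure in some $\G_m$ of a linear space $J\subset M_{m\times m}$ which contains $I$ and is closed under squaring. Conversely, the closure of any such $J$ is smooth at $o_\pm$.

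Hence a Cremona transformation of $\PP^e$ is realized by an invariant subvariety of some $\G_n$ with smooth isolated sink and source if and only if it is linearly equivalent to the inversion of a special unital Jordan algebra. In that case its degree is at most $e$.
\end{proposition}

\begin{proof}
The two limits of the orbit of a subspace $\Lambda$ determine its intersections with $V_\pm$ and its projections to $V_\pm$. These four spaces are therefore the same for all general $\Lambda\in X$. Modulo the two intersections, $\Lambda$ is the graph of an isomorphism between fixed subquotients of $V_-$ and $V_+$. So $X$ lies in a balanced Grassmannian $\G_m$ whose sink and source are the two given points.

The intersections $J,J'$ of $X$ with the two open cells are cones which are smooth at the vertex, hence linear spaces, and inversion maps $J$ birationally onto $J'$. After a change of basis $I\in J$. Differentiating the inversion at $I$ gives $J'=J$. The expansion of $(I-tx)^{-1}$ then shows that $x^2\in J$ for $x\in J$.

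Conversely, a space $J$ as in the statement is closed under $xy+yx$, hence contains all powers of its elements, and so all their inverses. Its closure thus meets both cells in $J$. Finally, if the generic minimal polynomial of $J$ has degree $\rho\leq\dim J=e+1$, then $x^{-1}$ is proportional to a polynomial map of degree $\rho-1$.
\end{proof}

\begin{corollary}\label{cor:E7}
The variety $\DE_7(7)$, with its equalized action, admits no equivariant embedding in any $\G_n$. The same is true of some smooth equalized projective varieties whose sink and source are divisors.
\end{corollary}

\begin{proof}
The two open cells of $\DE_7(7)$ are copies of the Albert algebra $\mathbb A$, glued by its inversion \cite{Lo}; see also \cite{FS}. By the proof of Proposition \ref{prop:linear}, an embedding would give injective linear maps $\alpha,\beta:\mathbb A\to M_{m\times m}$ with $\alpha(1)=I$ and $\beta(x^{-1})=\alpha(x)^{-1}$. Expanding at $1$ gives $\beta=\alpha$ and $\alpha(x^2)=\alpha(x)^2$. This contradicts Albert's theorem that $\mathbb A$ is not special \cite{Al}.

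For the second claim, blow up the sink and the source of the diagonal action on $\DE_7(7)\times\PP^1\times\PP^1$. The result contains $\DE_7(7)\times\{0\}\times\{\infty\}$ as an invariant subvariety.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem{Al} A. A. Albert, \emph{On a certain algebra of quantum mechanics}, Ann. of Math. 35 (1934), 65--73.

\bibitem{BH} J. Backelin and J. Herzog, \emph{On Ulrich-modules over hypersurface rings}, in Commutative algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 63--68.

\bibitem{BOS} L. Barban, G. Occhetta and L. E. Sol\'a Conde, \emph{Constructing geometric realizations of birational maps between Mori Dream Spaces}, arXiv:2503.23790.

\bibitem{BRSU} L. Barban, E. A. Romano, L. E. Sol\'a Conde and S. Urbinati, \emph{Mori Dream Bonds and $\C^*$-actions}, arXiv:2207.09864.

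\bibitem{BES} A. Bik, H. Eisenmann and B. Sturmfels, \emph{Jordan algebras of symmetric matrices}, arXiv:2010.00277.

\bibitem{DV} R. A. Dinu and M. Vodi\v{c}ka, \emph{Self-inverse linear subspaces of matrices}, arXiv:2606.21214.

\bibitem{FS} A. Franceschini and L. E. Sol\'a Conde, \emph{Inversion maps and torus actions on rational homogeneous varieties}, arXiv:2208.14216.

\bibitem{Je} S. T. Jensen, \emph{Covariance hypotheses which are linear in both the covariance and the inverse covariance}, Ann. Statist. 16 (1988), 302--322.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Lo} O. Loos, \emph{Homogeneous algebraic varieties defined by Jordan pairs}, Monatsh. Math. 86 (1978), 107--129.

\bibitem{ORSW} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde and J. A. Wi\'sniewski, \emph{Rational homogeneous spaces as geometric realizations of birational transformations}, arXiv:2112.15130.

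\bibitem{ORSW2} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde and J. A. Wi\'sniewski, \emph{Geometric realizations of birational transformations via $\C^*$-actions}, arXiv:2205.08190.

\bibitem{Th} M. Thaddeus, \emph{Complete collineations revisited}, Math. Ann. 315 (1999), 469--495.

\bibitem{W1} J. W{\l}odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. 9 (2000), 425--449.

\bibitem{W2} J. W{\l}odarczyk, \emph{Simple constructive weak factorization}, in Algebraic geometry (Seattle, 2005), Proc. Sympos. Pure Math. 80, Part 2, Amer. Math. Soc., 2009, 957--1004.

\bibitem{Za} N. Zadeh, \emph{A bad network problem for the simplex method and other minimum cost flow algorithms}, Math. Programming 5 (1973), 255--266.

\end{thebibliography}

\end{document}
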